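\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\begin{document}

\title{A short proof of the Pyber--Segal theorem\\ on polynomial index growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pyber and Segal proved that if the finite soluble quotients of a finitely
generated group have orders bounded by a fixed power of their exponents, then
they have bounded rank. We give a short proof, in which the module theory of
minimax groups is replaced by the pigeonhole principle and a count of affine
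actions over finite fields.
\end{abstract}

\section{Introduction}

Write $\exp(Q)$ for the exponent of a finite group $Q$. A group $G$ has
\emph{polynomial index growth} (PIG) if, for some constant $\alpha\geq1$,
\begin{equation}
|Q|\leq\exp(Q)^{\alpha}\label{pig}
\end{equation}
whenever $Q$ is a finite quotient of $G$. The obvious source of such groups is
a bound on the rank. Here $\dd(H)$ is the least number of generators of $H$,
and the \emph{rank} $\rk(G)$ is the supremum of $\dd(H)$ over the finitely
generated (fg) subgroups $H$ of $G$. Two early results indicate how far a
converse can be expected (for a survey see [10], Chapter 12):

\begin{itemize}
\item \emph{a fg soluble group with PIG has finite rank if it is virtually
residually nilpotent} (Segal [14]);

\item \emph{there are fg residually finite groups with PIG that are neither
virtually soluble nor linear} (Balog, Mann and Pyber [2]).
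\end{itemize}

\noindent The soluble case was settled by Pyber and Segal [12]:

\begin{theorem}
\label{sol}A fg residually finite virtually soluble group has PIG if and only
if its rank is finite.
\end{theorem}

They obtained this from a theorem about arbitrary fg groups. Let us say that
$G$ has \emph{sPIG}$(\alpha)$, or just \emph{sPIG}, if (\ref{pig}) holds for
all finite \emph{soluble} quotients $Q$ of $G$.

\begin{theorem}
\label{main}If $G$ is a fg group with sPIG, then the finite soluble quotients
of $G$ have bounded rank.
\end{theorem}

The proof in [12], the only one known to us, reduces Theorem \ref{main} to
groups of derived length three. These occupy Sections 3--8 of that paper, which
rest in turn on the theory of group rings of abelian minimax groups built up in
[15], [16] and [17].

The proof given here uses none of that theory, and no result of [12]. Apart
from textbook facts about finite groups and commutative rings, it needs only a
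basic property of powerful $p$-groups, Lemma \ref{powerful} below. The
applications made in [12] follow as before. For instance, a fg residually
finite-soluble group with PIG is linear in characteristic zero, and a boundedly
generated residually finite soluble group has finite rank.

\bigskip

\textbf{The steps of the proof}

\medskip

Call a subgroup of $G$ \emph{open} if it contains some $K\vartriangleleft G$
with $G/K$ finite and soluble. The main step is

\begin{theorem}
\label{nil}Let $G$ be a fg group with sPIG. Then $G$ has an open normal
subgroup $G_{0}$ such that $G_{0}'$ has nilpotent image in every finite soluble
quotient of $G$.
\end{theorem}

\noindent We combine it with two easier results.

\begin{proposition}
\label{metab}Let $G$ be a fg group with sPIG and put $M=G'/G''$. Then there
exists $D$ such that $\dim_{\mathbb{Q}}(M\otimes\mathbb{Q})\leq D$ and
$\dim_{\F_{p}}(M/pM)\leq D$ for every prime $p$.
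\end{proposition}

\begin{proposition}
\label{rank}Let $Q$ be a finite group with sPIG$(\alpha)$. If $Q'$ is nilpotent
and $\dd(Q),\dd(Q')\leq d$, then $\rk(Q)$ is bounded in terms of $d$ and
$\alpha$.
\end{proposition}

The analysis of primitive groups in Section \ref{finsec} leaves just one way
for Theorem \ref{nil} to fail: an open subgroup might act by affine semilinear
maps on spaces $\F_{q}^{b}$, with $b$ fixed, inducing ever larger groups of
field automorphisms. In Section \ref{semisec} the pigeonhole principle shows
that, along a subsequence and on a smaller open subgroup, the characteristic
$p$ is constant and each element induces a \emph{fixed} power of the Frobenius
map. The actions are then points of a single algebraic set over $\F_{p}$. That
set must contain a curve, and Section \ref{affsec} shows that a curve has too
many points over finite fields for (\ref{pig}) to hold. The same count proves
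Proposition \ref{metab}.

Several ingredients are borrowed. Section \ref{finsec} follows the method of
[12], \S 2, with cruder estimates that can be proved on the spot; in particular
Proposition \ref{rank} is a variant of [12], Proposition 1.8, and the argument
for it goes back to Mann. Proposition \ref{metab} is essentially the metabelian
case of [14], and its use of generic freeness is a standard device of P. Hall.
The observations that PIG forces large groups of scalars, and forbids many
different modules over one finite field, are made in [12], \S \S 8.1 and 8.4.
Proposition \ref{count} is a semilinear relative of the theorem of Ab\'{e}rt,
Lubotzky and Pyber [1] on linear groups in positive characteristic. Varieties
of representations are a classical tool [8], and points twisted by Frobenius
were used to construct finite quotients by Borisov and Sapir [3]. The
pigeonhole step was suggested by the much deeper g.c.d.\ estimate of [4], which
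is not needed. What we believe to be new is this step, together with the use of
the twisted variety to which it leads.

\bigskip

\textbf{Deduction of Theorems \ref{main} and \ref{sol}}

\medskip

We first check that \emph{open subgroups inherit sPIG}. Throughout, $\log$
means $\log_{2}$. Suppose that $G$ has sPIG$(\alpha)$ and $K\leq H\leq G$, where
$K\vartriangleleft G$ and $G/K$ is soluble of order $s$. Let $H/J$ be finite
soluble of exponent $e\geq2$, and let $J^{\ast}$ be the core of $J\cap K$ in
$G$. Then $K/J^{\ast}$ embeds in a finite direct power of $K/(J\cap K)$, so
$G/J^{\ast}$ is finite soluble of exponent at most $se$. Hence
\[
|H/J|\leq|G/J^{\ast}|\leq(se)^{\alpha}\leq e^{\alpha(1+\log s)}.
\]
With the word `soluble' deleted, this also shows that subgroups of finite index
inherit PIG.

Now let $G$ be a fg group with sPIG and take $G_{0}$ from Theorem \ref{nil}.
Then $G_{0}$ is fg and has sPIG$(\beta)$ for some $\beta$; let $D$ be the
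number given by Proposition \ref{metab} for $G_{0}$. Let $Q_{0}$ be the image
of $G_{0}$ in a finite soluble quotient $Q$ of $G$. Since $Q_{0}'$ is nilpotent
and $Q_{0}'/Q_{0}''$ is a finite image of $G_{0}'/G_{0}''$, we have
\[
\dd(Q_{0}')=\dd(Q_{0}'/Q_{0}'')\leq D.
\]
So Proposition \ref{rank} bounds $\rk(Q_{0})$ in terms of $\dd(G_{0})$, $D$ and
$\beta$. As $\rk(Q)\leq\rk(G/G_{0})+\rk(Q_{0})$, Theorem \ref{main} follows.

Next let $G$ be as in Theorem \ref{sol}, with a soluble normal subgroup $S$ of
finite index $s$ and derived length $l$. If $\rk(G)=r$ is finite then each
finite quotient $Q$ satisfies $|Q|\leq s\exp(Q)^{rl}$, so $G$ has PIG.
Conversely, if $G$ has PIG then so has $S$, and by Theorem \ref{main} the
finite quotients of $S$ have bounded rank. We finish, as in [12], with Theorem
A of Mann and Segal [11]: \emph{a fg residually finite group whose finite
quotients have bounded rank is virtually soluble of finite rank.} Thus $S$ has
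finite rank, and so has $G$.

\section{Finite soluble groups\label{finsec}}

Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$. We write $\GamL_{b}(q)$ for
the group of semilinear bijections of $\F_{q}^{b}$, and identify
$\F_{q}^{\ast}$ with the scalars in it. Note that every subgroup of
$\F_{q}^{\ast}$ is normal in $\GamL_{b}(q)$.

Recall that a finite soluble primitive permutation group has the form
$V\rtimes H$, where $V$ is a vector space over some $\F_{p}$, the degree is
$|V|$, and $H\leq\GL(V)$ is irreducible. We start with two rough estimates. The
second is a weak form of the classical structure theory of soluble linear
groups (see [18]).

\begin{lemma}
\label{trans}A soluble transitive permutation group of finite degree $t$ has
exponent at most $t^{1+\log t}$.
\end{lemma}

\begin{proof}
The group embeds in an iterated wreath product of soluble primitive groups
whose degrees have product $t$, so its exponent is at most the product of their
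orders. A factor of degree $u=p^{j}$ has order at most
$p^{j+j^{2}}\leq u^{1+\log t}$.
\end{proof}

\begin{lemma}
\label{primlin}Let $W$ be a finite vector space over $\F_{p}$ and let
$S\leq\GL(W)$ be soluble, irreducible and primitive as a linear group. Then $W$
can be identified with some $\F_{q}^{b}$ in such a way that
$S\leq\GamL_{b}(q)$, and $C=S\cap\GL_{b}(q)$ contains a group $A$ of scalars
with $|C:A|\leq b^{8\log b}$.
\end{lemma}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $S$. By Clifford's
theorem $W$ is a homogeneous $A$-module, so $A$ spans a field $\F_{q}$ in
$\mathrm{End}(W)$. Then $W=\F_{q}^{b}$, $S\leq\GamL_{b}(q)$ and
$C=\mathrm{C}_{S}(A)$.

Let $B/A$ be maximal among the abelian normal subgroups of $S/A$ lying in
$C/A$. The choice of $A$ gives $\mathrm{Z}(B)=A$. Moreover
$\mathrm{C}_{C}(B)=A$. For otherwise $\mathrm{C}_{C}(B)/A$ contains a minimal
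normal subgroup $E/A$ of $S/A$; then $EB/A$ is abelian, so $E\leq B$, whence
$E\leq\mathrm{Z}(B)=A$, which is absurd.

Let $B$ act by conjugation on the $b\times b$ matrices over $\F_{q}$. Each
$x\in B$ is a common eigenvector, with character $y\mapsto[y,x]\in A$. Since
$\mathrm{Z}(B)=A$, representatives of distinct cosets of $A$ have distinct
characters, and so are linearly independent. Thus $n:=|B:A|\leq b^{2}$.

If $x\in B$ then $x^{n}\in A$, so all $C$-conjugates of $x$ have the same $n$th
power. As $A$ is cyclic and central in $B$, each coset of $A$ contains at most
$n$ of them. Hence $|C:\mathrm{C}_{C}(x)|\leq n^{2}$. But $B$ is generated by
$A$ and at most $\log n$ further elements, so
$|C:A|=|C:\mathrm{C}_{C}(B)|\leq n^{2\log n}\leq b^{8\log b}$.
\end{proof}

\noindent\textbf{Definition} Let $q=p^{f}$. A subgroup $L$ of $\GamL_{b}(q)$
has \emph{type} $(\alpha,c)$ if it contains a group $A$ of scalars such that
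\begin{equation}
L/A\text{ is cyclic}\quad\text{and}\quad q\leq(cpf|A|)^{\alpha}.\label{type}
\end{equation}

\begin{proposition}
\label{prim}For each $\alpha$ there exists $c$ with the following property. Let
$Q=V\rtimes H$ be a finite soluble primitive group satisfying
\emph{(\ref{pig})}. Then there are a subgroup $H_{1}$ of index at most $c$ in
$H$, a direct summand $W$ of the $H_{1}$-module $V$, and an identification
$W=\F_{q}^{b}$ with $1\leq b\leq c$, such that $H_{1}$ induces on $W$ a
subgroup of $\GamL_{b}(q)$ of type $(\alpha,c)$.
\end{proposition}

\begin{proof}
Write $V=W_{1}\oplus\cdots\oplus W_{t}$, where $H$ permutes the non-zero
subspaces $W_{i}$ and $t$ is maximal. The stabilizer of $W=W_{1}$ induces an
irreducible primitive linear group $S$ on $W$, and $H$ embeds in $S\wr T$ with
$T$ soluble and transitive of degree $t$. Take $q=p^{f}$, $b$, $C$ and $A$ from
Lemma \ref{primlin}. Then $S/C$ is cyclic of order dividing $f$. Since
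$\exp(Q)\leq p\,|S|\exp(T)$, the two lemmas give
\begin{equation}
q^{bt}=|V|\leq\bigl(t^{1+\log t}\,b^{8\log b}\cdot pf|A|\bigr)^{\alpha}.
\label{size}
\end{equation}
Each of $2$, $p$, $f$ and $|A|$ is at most $q$, so
\[
bt\leq\alpha\bigl(3+\log t+(\log t)^{2}+8(\log b)^{2}\bigr).
\]
This bounds $b$ and $t$ in terms of $\alpha$. Choose $c=c(\alpha)$ exceeding
both $b$ and $t^{1+\log t}b^{8\log b}$.

Write $S=C\langle s\rangle$ and put $L=A\langle s\rangle$. By (\ref{size}), $L$
has type $(\alpha,c)$. Let $H_{1}$ be the inverse image of $L$ in the
stabilizer of $W$. Then $|H:H_{1}|\leq t\,|C:A|\leq c$, and $H_{1}$ preserves
the complement $W_{2}\oplus\cdots\oplus W_{t}$.
\end{proof}

For Proposition \ref{rank} we quote a result from the Lubotzky--Mann theory of
powerful groups [9].

\begin{lemma}
\label{powerful}\emph{([5], Lemma 2.11, Proposition 2.12 and Theorem 2.9)} Let
$P$ be a finite $p$-group, with Frattini series $P_{0}=P$,
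$P_{i+1}=\Phi(P_{i})$. If $i\geq2$ and $\dd(P_{i})\leq2^{i-2}$, then $P_{i}$ is
powerful and $\rk(P_{i})=\dd(P_{i})$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{rank}]
Since $\rk(Q)\leq d+\rk(Q')$ and $Q'$ is nilpotent, it is enough to bound the
rank of the Sylow $p$-subgroup of $Q'$ independently of $p$. For this we may
assume that $O_{p'}(Q)=1$. Then $Q'$ is a $p$-group, so $Q=P\rtimes T$ where
$P$ is a $p$-group with $\dd(P)\leq2d$ and $T$ is an abelian $p'$-group. As
$\mathrm{C}_{T}(P)\leq O_{p'}(Q)=1$, the group $T$ acts faithfully on $P$, and
hence, by coprimality, on $P/\Phi(P)$. So $|T|\leq p^{4d^{2}}$.

Choose $i\geq2$, depending only on $d$ and $\alpha$, with
$\alpha(i+1+4d^{2})\leq2^{i-2}$. The exponent of $Q/P_{i+1}$ is at most
$p^{i+1+4d^{2}}$, so (\ref{pig}) yields $\log_{p}|P:P_{i+1}|\leq2^{i-2}$. In
particular Lemma \ref{powerful} applies, and
\[
\rk(P)\leq\log_{p}|P:P_{i}|+\dd(P_{i})=\log_{p}|P:P_{i+1}|\leq2^{i-2},
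\]
as required.
\end{proof}

\section{Affine actions\label{affsec}}

Fix a prime $p$. Let $k$ be an algebraic closure of $\F_{p}$, and let $\sigma$
be the automorphism $t\mapsto t^{p}$ of $k$, applied entrywise to vectors and
matrices. The following standard lemma says that a curve has many points.

\begin{lemma}
\label{curve}Let $R$ be a fg commutative $\F_{p}$-algebra and let $h\in R$ be
transcendental over $\F_{p}$. Then there exists $\ell\in\mathbb{N}$ such that,
for every power $q$ of $p$, the element $h$ has at least $q-\ell$ distinct
images under homomorphisms $R\rightarrow\F_{q^{\ell}}$.
\end{lemma}

\begin{proof}
Inverting the non-zero elements of $\F_{p}[h]$ turns $R$ into a non-zero fg
algebra over $\F_{p}(h)$. By the Nullstellensatz this maps onto a finite field
extension of $\F_{p}(h)$. The images of the generators of $R$ are integral over
$\Lambda=\F_{p}[h,z(h)^{-1}]$ for some non-zero polynomial $z$. As $\Lambda$ is
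a principal ideal domain, the $\Lambda$-algebra $R_{1}$ that they generate is a
free $\Lambda$-module of finite rank $n\geq1$.

Let $t\in\F_{q}$ with $z(t)\neq0$, and map $\Lambda$ to $\F_{q}$ by
$h\mapsto t$. Then $R_{1}\otimes_{\Lambda}\F_{q}$ is an $n$-dimensional
$\F_{q}$-algebra, and any of its residue fields embeds over $\F_{q}$ in
$\F_{q^{n!}}$. This gives a homomorphism $R\rightarrow\F_{q^{n!}}$ sending $h$
to $t$. Take for $\ell$ a multiple of $n!$ exceeding $\deg z$.
\end{proof}

Now fix $b\geq1$, a homomorphism $\phi:G\rightarrow\Z$ and a subgroup $N$ with
$G'\leq N\leq\ker\phi$. Call an action of $G$ on the set $k^{b}$
\emph{admissible} if it has the form
\begin{equation}
g\cdot v=T_{g}\,\sigma^{\phi(g)}(v)+u_{g}\qquad
(T_{g}\in\GL_{b}(k),\ u_{g}\in k^{b})\label{action}
\end{equation}
and $T_{x}$ is a scalar $\lambda(x)$ for every $x\in N$. In such an action $N'$
acts by translations. The rule for composing the maps (\ref{action}) is
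\begin{equation}
T_{gh}=T_{g}\,\sigma^{\phi(g)}(T_{h}),\qquad
u_{gh}=T_{g}\,\sigma^{\phi(g)}(u_{h})+u_{g}.\label{cocycle}
\end{equation}

\begin{proposition}
\label{count}Suppose that $G$ is fg and has sPIG, and let $x\in N$. Then
$\lambda(x)$ takes only finitely many values on the admissible actions in which
$N'$ acts non-trivially.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The admissible actions form an affine algebraic set
defined over $\F_{p}$.}

Let $g_{1},\ldots,g_{d}$ generate $G$ as a monoid, and take the entries of the
$T_{g_{i}}$ and $u_{g_{i}}$ as coordinates. For arbitrary values of the
coordinates in $k$, the rule (\ref{cocycle}) defines $T_{w}$ and $u_{w}$ for
each positive word $w$. Their entries are polynomials over $\F_{p}$ in the
images of the coordinates under finitely many powers of $\sigma$, possibly
negative. So for large $j$, depending on $w$, the entries of
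$\sigma^{j}(T_{w})$ and $\sigma^{j}(u_{w})$ are polynomials over $\F_{p}$ in
the coordinates themselves.

A point defines an admissible action precisely when $T_{w}=1$ and $u_{w}=0$ for
all $w$ representing $1$, and $T_{w}$ is scalar for all $w$ representing
elements of $N$. Each of these conditions is unchanged on applying
$\sigma^{j}$, so it amounts to a set of polynomial equations over $\F_{p}$.

\medskip

\textbf{Step 2.} \emph{If the proposition fails, then there exist $y\in N'$ and
$\ell\in\mathbb{N}$ such that, for every power $q$ of $p$, there are at least
$q-\ell$ admissible actions with coordinates in $\F_{q^{\ell}}$, with
$u_{y}\neq0$, and with pairwise distinct values of $\lambda(x)$.}

For each $y\in N'$ and each entry of $u_{y}$, choose a polynomial $\delta$ over
$\F_{p}$ representing the image of that entry under a power of $\sigma$. Then
$N'$ acts non-trivially exactly where some $\delta$ is non-zero, and by
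Hilbert's basis theorem finitely many of the $\delta$ suffice to test this. So
for one of them, belonging to $y$ say, $\lambda(x)$ takes infinitely many
values on the set $Y$ of admissible actions with $\delta\neq0$.

By Step 1, $Y=\mathrm{Hom}(R,k)$ for a fg $\F_{p}$-algebra $R$: impose the
equations on the polynomial ring and invert $\delta$. Some $h\in R$ represents
$\sigma^{j}(\lambda(x))$ for a suitable $j$. Since $h$ takes infinitely many
values it is transcendental over $\F_{p}$, and Lemma \ref{curve} gives the
claim.

\medskip

\textbf{Conclusion.} Take $n\geq q-\ell$ actions as in Step 2, and let
$\lambda_{i}$ and $v_{i}\neq0$ be the values of $\lambda(x)$ and $u_{y}$ in the
$i$th one. Each action preserves $\F_{q^{\ell}}^{b}$, so together they map $G$
onto a subgroup
\[
Q\leq\bigl(\F_{q^{\ell}}^{b}\rtimes\GamL_{b}(q^{\ell})\bigr)^{n}.
\]
This group is soluble, because $G''\leq N'$ acts by translations. Its exponent
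divides the order of a single factor, so $\exp(Q)\leq q^{\ell(b^{2}+b+1)}$.

On the other hand $x^{j}yx^{-j}$ acts in the $i$th factor as translation by
$\lambda_{i}^{j}v_{i}$. Hence $Q$ contains the translation
\[
\bigl(F(\lambda_{1})v_{1},\ldots,F(\lambda_{n})v_{n}\bigr)
\]
for every $F\in\F_{p}[X]$. As the $\lambda_{i}$ are distinct, the $p^{n}$
polynomials of degree less than $n$ give distinct translations. Now
(\ref{pig}) says that
\[
p^{q-\ell}\leq|Q|\leq q^{\alpha\ell(b^{2}+b+1)},
\]
which is false for large $q$.
\end{proof}

The untwisted case $\phi=0$ already deals with metabelian quotients.

\bigskip

\begin{proof}[Proof of Proposition \ref{metab}]
The commutators of the generators of $G$ generate $M=G'/G''$ as a module for
the fg commutative ring $\Z[G/G']$. We first show that $\overline{M}=M/pM$ is
finite for each prime $p$. Let $R$ be the image of $\Z[G/G']$ in
$\mathrm{End}(\overline{M})$.

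Let $\chi:R\rightarrow k$ be a homomorphism with $\chi(z)\neq1$ for some
$z\in G$. As $\overline{M}$ is a faithful fg $R$-module, Nakayama's lemma shows
that $\overline{M}/(\ker\chi)\overline{M}$ is a non-zero vector space over the
finite field $\chi(R)$. So there is a non-zero homomorphism $\pi$ from $G'$ to
the additive group of $k$ with $\pi(gyg^{-1})=\chi(g)\pi(y)$ for $g\in G$,
$y\in G'$. The identity $[gh,z]=g[h,z]g^{-1}\cdot[g,z]$ shows that
\[
g\cdot v=\chi(g)v+\pi([g,z])
\]
is an action of $G$ on $k$. It is admissible for $b=1$, $\phi=0$, $N=G$, and
$y\in G'$ acts as translation by $(1-\chi(z))\pi(y)$, so $G'$ acts
non-trivially.

Applying Proposition \ref{count} to each generator of $G$, we conclude that
there are only finitely many homomorphisms $R\rightarrow k$. By Lemma
\ref{curve} the generators of $R$ are algebraic over $\F_{p}$. Hence $R$ is
finite, and so is $\overline{M}$.

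The generic freeness lemma ([6], Theorem 14.4) says that if $M$ is a fg module
over a fg commutative ring, then $M[1/n]$ is a free $\Z[1/n]$-module for some
$n\geq1$. The rank of this free module equals
$\dim_{\mathbb{Q}}(M\otimes\mathbb{Q})$, and also equals $\dim_{\F_{p}}(M/pM)$
for every $p\nmid n$; so it is finite. Only finitely many primes divide $n$,
and the result follows.
\end{proof}

\section{Field automorphisms\label{semisec}}

For $L\leq\GamL_{b}(q)$ let $r(L)=|L:L\cap\GL_{b}(q)|$, the order of the group
of automorphisms that $L$ induces on $\F_{q}$.

\begin{proposition}
\label{galois}Let $G$ be a fg group with sPIG, and fix $b$, $c$ and $\alpha$.
Then $r(L)$ is bounded, independently of the prime power $q$, over all
quotients $\F_{q}^{b}\rtimes L$ of $G$ in which $L\leq\GamL_{b}(q)$ has type
$(\alpha,c)$.
\end{proposition}

\begin{proof}
Suppose there is a sequence of epimorphisms $\rho:G\rightarrow W\rtimes L$ of
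this kind, with $W=\F_{q}^{b}$ and $q=p^{f}$, along which
$r=r(L)\rightarrow\infty$. We suppress the index of the sequence and pass freely
to subsequences. Since $r\mid f$, both $f$ and $q$ tend to infinity; the prime
$p$ may vary.

Each $\rho$ gives a homomorphism $a:G\rightarrow\Z/f\Z$, with image of order
$r$, such that $g$ induces the automorphism $t\mapsto t^{p^{a(g)}}$ of
$\F_{q}$. Let $A$ be as in (\ref{type}). Then $L'\leq A$, so projection to $L$
gives an epimorphism $\lambda:G'\rightarrow L'\leq\F_{q}^{\ast}$. It factors
through $M=G'/G''$ and satisfies
\begin{equation}
\lambda(gyg^{-1})=\lambda(y)^{p^{a(g)}}\qquad(g\in G,\ y\in G').\label{conj}
\end{equation}
Put $m=|L'|$, and fix generators $g_{1},\ldots,g_{d}$ of $G$.

\medskip

\textbf{Step 1.} \emph{Eventually $m\geq q^{1/(2\alpha)}$.}

Let $s\in L$ induce a field automorphism of order $r$. The kernel of the
homomorphism $\zeta\mapsto[s,\zeta]$ from $A$ to $L'$ lies in the fixed field,
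which has $q^{1/r}$ elements. With (\ref{type}) this gives
\[
\log_{q}m\geq\frac{1}{\alpha}-\frac{1}{r}-\frac{1+\log_{p}(cf)}{f},
\]
and the right-hand side tends to $1/\alpha$.

\medskip

\textbf{Step 2.} \emph{Along a subsequence $p$ is constant, and there are fixed
integers $e\geq1$ and $n_{1},\ldots,n_{d}$ with
$e\,a(g_{i})\equiv n_{i}\pmod{f}$ for each $i$.}

Take $D$ from Proposition \ref{metab}. For each $g\in G$ there is a non-zero
polynomial $F_{g}\in\Z[X]$ of degree at most $D$ with $F_{g}(g)M=0$. Indeed, a
suitable integer multiple of the characteristic polynomial of $g$ on
$M\otimes\mathbb{Q}$ kills a finite set of generators of $M$ over the
commutative ring $\Z[G/G']$, and hence kills $M$. These polynomials do not
depend on $\rho$. As $L'$ is cyclic of order $m$, (\ref{conj}) shows that
\begin{equation}
m\mid F_{g}(p^{n})\quad\text{whenever }n\geq0\text{ and }
n\equiv a(g)\pmod{f}.\label{divides}
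\end{equation}

Fix an integer $J>2\alpha D$, and let $g$ be one of the generators. Represent
$0,a(g),\ldots,Ja(g)$ by integers in $[0,f)$. Two of these $J+1$ integers
differ by less than $f/J$, so there exist $j$ and $n$ with
\[
a(g^{j})\equiv n\pmod{f},\qquad0<|j|\leq J,\qquad0\leq n<f/J.
\]
We may suppose that $j$ is constant along the sequence. Then $F=F_{g^{j}}$ is a
fixed polynomial and $|F(p^{n})|=O(q^{D/J})$, which by Step 1 is eventually
less than $m$. So (\ref{divides}) forces
\[
F(p^{n})=0.
\]
Since $F$ has only finitely many roots, we may suppose that $p^{n}$, and with
it $n$, is constant too.

Do this for each generator in turn. With $e=J!$ we obtain the required
congruences, the integer $n_{i}$ being $en/j$ for the pair $(j,n)$ belonging to
$g_{i}$. If all the $n_{i}$ were zero then $r$ would divide $e$, whereas
$r\rightarrow\infty$. So one of the constants $p^{n}$ exceeds $1$, and this
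determines $p$.

\medskip

\textbf{Step 3.} \emph{The maps $\rho$ give admissible actions of a fixed open
subgroup.}

If a word in the $g_{i}$ represents $1$, then the corresponding integer
combination of the $n_{i}$ is divisible by arbitrarily large $f$, so it is
zero. Hence $g_{i}\mapsto n_{i}$ defines a homomorphism
$\psi:G\rightarrow\Z$, and $ea\equiv\psi\pmod{f}$. Let $G_{1}=G'G^{e}$. This is
an open subgroup, so it is fg and has sPIG. Its elements have the form $yg^{e}$
with $y\in G'$ and $g\in G$, so $\phi=\psi/e$ is a homomorphism
$G_{1}\rightarrow\Z$, and
\[
a(yg^{e})=e\,a(g)\equiv\psi(g)=\phi(yg^{e})\pmod{f}.
\]
Embed each $\F_{q}$ in the algebraic closure $k$ of $\F_{p}$. For $g\in G_{1}$,
the element $\rho(g)$ now acts on $W$ by the formula (\ref{action}), with
$T_{g}\in\GL_{b}(q)$ and $u_{g}\in\F_{q}^{b}$. These satisfy (\ref{cocycle}),
so the same formula defines an action of $G_{1}$ on $k^{b}$. Put $N=G'$. Then
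$G_{1}'\leq N\leq\ker\phi$, and $T_{x}=\lambda(x)$ is scalar for $x\in N$. Thus
all our actions are admissible for the same $p$, $b$, $\phi$ and $N$.

\medskip

\textbf{Conclusion.} By Step 1, $L'$ contains a scalar different from $1$, so
$[L',W]=W$. Hence $\rho(N)=W\rtimes L'$ and $\rho(N')=W$, and $N'$ acts
non-trivially. Proposition \ref{count}, applied to $G_{1}$, shows that each
$\lambda([g_{i},g_{j}])$ takes only finitely many values in $k^{\ast}$ along
the sequence. The $[g_{i},g_{j}]$ generate $G'$ as a normal subgroup of $G$, so
by (\ref{conj}) their images under $\lambda$ generate $L'$. Therefore $m$ is
bounded, contradicting Step 1.
\end{proof}

It remains to assemble the pieces.

\bigskip

\begin{proof}[Proof of Theorem \ref{nil}]
Suppose that $G$ has sPIG$(\alpha)$, and let $V\rtimes H$ be any finite soluble
primitive quotient of $G$. Take $c$, $H_{1}$ and $W=\F_{q}^{b}$ from
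Proposition \ref{prim}, and let $L$ be the group induced by $H_{1}$ on $W$. The
inverse image $G_{1}$ of $V\rtimes H_{1}$ is open of index at most $c$ in $G$.
Since $W$ is a direct summand of $V$, the group $G_{1}$ maps onto
$W\rtimes L$. As $G$ is fg, there are only finitely many possibilities for the
pair $(G_{1},b)$. So Proposition \ref{galois} gives $r(L)\leq r_{0}$, where
$r_{0}$ is independent of the chosen quotient.

The group $L\cap\GL_{b}(q)$ is cyclic modulo the central subgroup $A$, so it is
abelian. Hence $G$, acting on $V$ through $H$, has an open subgroup of index at
most $cr_{0}$ that preserves $W$ and induces an abelian group on it.

Let $G_{0}$ be the intersection of the finitely many open subgroups of index at
most $cr_{0}$ in $G$. Then $G_{0}$ is open and normal, and $G_{0}'$ centralizes
$W$. The fixed points of $G_{0}'$ in $V$ thus form a non-zero $G$-submodule, so
$G_{0}'$ centralizes $V$. As $H$ is faithful on $V$, the image of $G_{0}'$ in
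$V\rtimes H$ lies in $V$, and the image of $G_{0}''$ is trivial.

Finally let $Q$ be any finite soluble quotient of $G$, and let $N$ be the image
of $G_{0}'$ in $Q$. We have just shown that $N'$ lies in the core of every
maximal subgroup of $Q$, so $N'\leq\Phi(Q)$. By Gasch\"{u}tz's theorem ([7],
III.3.5; [13], 5.2.15), a normal subgroup of a finite group is nilpotent if it
is nilpotent modulo the Frattini subgroup. So $N$ is nilpotent.
\end{proof}

\bigskip

\begin{center}
{\Large References}
\end{center}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

[1] M. Ab\'{e}rt, A. Lubotzky and L. Pyber, Bounded generation and linear
groups, \emph{Int. J. Algebra Comput.} \textbf{13} (2003), 401--413.

[2] A. Balog, A. Mann and L. Pyber, Polynomial index growth groups,
\emph{Int. J. Algebra Comput.} \textbf{10} (2000), 773--782.

[3] A. Borisov and M. Sapir, Polynomial maps over finite fields and residual
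finiteness of mapping tori of group endomorphisms, \emph{Invent. Math.}
\textbf{160} (2005), 341--356.

[4] Y. Bugeaud, P. Corvaja and U. Zannier, An upper bound for the G.C.D. of
$a^{n}-1$ and $b^{n}-1$, \emph{Math. Z.} \textbf{243} (2003), 79--84.

[5] J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic
pro-$p$ groups}, 2nd edn., Cambridge Univ. Press, Cambridge, 1999.

[6] D. Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Graduate Texts in Math. \textbf{150}, Springer, New York, 1995.

[7] B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

[8] A. Lubotzky and A. R. Magid, Varieties of representations of finitely
generated groups, \emph{Mem. Amer. Math. Soc.} \textbf{58} (1985), no. 336.

[9] A. Lubotzky and A. Mann, Powerful $p$-groups. I. Finite groups,
\emph{J. Algebra} \textbf{105} (1987), 484--505.

[10] A. Lubotzky and D. Segal, \emph{Subgroup growth}, Progress in Math.
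\textbf{212}, Birkh\"{a}user, Basel, 2003.

[11] A. Mann and D. Segal, Uniform finiteness conditions in residually finite
groups, \emph{Proc. London Math. Soc.} (3) \textbf{61} (1990), 529--545.

[12] L. Pyber and D. Segal, Finitely generated groups with polynomial index
growth, \emph{J. reine angew. Math.} \textbf{612} (2007), 173--211;
arXiv:0711.0687.

[13] D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd edn.,
Graduate Texts in Math. \textbf{80}, Springer, New York, 1996.

[14] D. Segal, Subgroups of finite index in soluble groups, I and II,
pp. 307--319 in \emph{Groups St Andrews 1985}, LMS Lect. Notes \textbf{121},
Cambridge Univ. Press, Cambridge, 1986.

[15] D. Segal, On modules of finite upper rank, \emph{Trans. Amer. Math. Soc.}
\textbf{353} (2000), 391--410.

[16] D. Segal, On the group rings of abelian minimax groups, \emph{J. Algebra}
\textbf{237} (2001), 64--94.

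[17] D. Segal, On the group rings of abelian minimax groups, II: the singular
case, \emph{J. Algebra} \textbf{306} (2006), 378--396.

[18] D. A. Suprunenko, \emph{Matrix groups}, Transl. Math. Monographs
\textbf{45}, Amer. Math. Soc., Providence, 1976.

\endgroup

\end{document}
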